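\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Variation of canonical height via a map of the plane]
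{Variation of canonical height\\ via a quartic map of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\to B$ be an elliptic surface over a number field, with a section $P$ of nonzero canonical height. DeMarco and Mavraki proved that $t\mapsto \hat h_{E_t}(P_t)$ is the height of a continuous, semipositive adelic metric on $B$ with self-intersection zero. In this article, we give a short and elementary proof. Doubling on all fibers is described by one quartic map of $\pr^2$, and a one-line identity shows that this map can at worst square the distance to its indeterminacy set. As a result, Tate's limit converges uniformly on all of $B$, at every place. The variation theorems of Tate and Silverman come out as consequences, and Zhang's inequalities on successive minima are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth projective curve over a number field $K$, with function field $k=K(B)$, and let $E\to B$ be an elliptic surface defined over $K$. We write $\hat h_E$ for the N\'eron--Tate height on the generic fiber and $\hat h_{E_t}$ for the N\'eron--Tate height on a smooth fiber $E_t$, $t\in B(\Kbar)$. Both are normalized by
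\begin{equation}\label{NT}
 \hat h(Q)=\frac12\lim_{n\to\infty}\frac{h(x(2^nQ))}{4^n},
\end{equation}
where $h$ is the Weil height.

For a section $P\in E(k)$, Tate \cite{Tate} found a $\bQ$-divisor $D$ on $B$, of degree $\hat h_E(P)$, with $\hat h_{E_t}(P_t)=h_D(t)+O(1)$. Silverman \cite{SilII,SilIII} decomposed the error into local terms, and he showed that these are continuous across the singular fibers and vanish at almost all places. Building on his work, DeMarco and Mavraki \cite[Theorem 1.1]{DM} obtained the following theorem, for which we give a new proof.

\begin{theorem}[DeMarco--Mavraki]\label{main}
Let $E\to B$ be any elliptic surface over a number field $K$, and let $P\in E(k)$ have $\hat h_E(P)\neq0$. There is an ample $\cL\in\operatorname{Pic}(B)\otimes\bQ$, of degree $\hat h_E(P)$, with a continuous and semipositive adelic metric, such that
$$h_{\overline\cL}(t)=\hat h_{E_t}(P_t)$$
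for every $t\in B(\Kbar)$ with $E_t$ smooth, and
$$h_{\overline\cL}(B):=\frac{c_1(\overline\cL)^2}{2\deg\cL}=0.$$
\end{theorem}

Semipositive means that the curvature is non-negative at every place. Rational coefficients are needed here, as they are in \cite{DM}, because $\hat h_E(P)$ need not be an integer. The equidistribution theorems of Thuillier and Yuan \cite{Thuillier,Yuan} then give:

\begin{cor}[{\cite[Corollary 1.2]{DM}}]\label{equi}
In the setting of Theorem \ref{main}, let $t_n\in B(\Kbar)$ be distinct points with $\hat h_{E_{t_n}}(P_{t_n})\to0$. For each place $v$ of $K$, the $\Gal(\Kbar/K)$-orbits of the $t_n$ are equidistributed on the Berkovich curve $B_v^{an}$ with respect to the probability measure $c_1(\overline\cL)_v/\deg\cL$.
\end{cor}

The proof of Theorem \ref{main} in \cite{DM} starts from Silverman's two theorems and adds potential theory on Berkovich curves to obtain semipositivity. For the self-intersection, it combines a $q$-expansion computation at the singular fibers, the existence of infinitely many torsion parameters, and Zhang's inequalities on successive minima. Two other approaches have appeared since. Carney \cite{Carney} treats families of abelian varieties, using semiabelian N\'eron models and the Yuan--Zhang theory of adelic line bundles on quasi-projective varieties \cite{YZ}; the self-intersection is again reached through Zhang's inequalities. DeMarco and Mavraki \cite{DM:Fatou} extended the continuity statement to Fatou points of rational maps, by non-archimedean dynamics; in that generality the metric need not be adelic.

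Our proof uses none of these results. The obstacle is that the usual constant in the telescoping series for \eqref{NT} blows up at the singular fibers. We record a point of $y^2=(x-e_1)(x-e_2)(x-e_3)$ by the vector $(x-e_1,x-e_2,x-e_3)$. Doubling then becomes a rational map $\Phi$ of $\pr^2$, of degree 4, which does not depend on the curve. Lemma \ref{key} shows that $\Phi$ at worst squares the distance to its three indeterminacy points. So the $n$-th term of the series is $O(2^n/4^n)$, uniformly along any projective curve that avoids those points, and a multiple of $P$ traces out such a curve. Thus the metric is a uniform limit of pullbacks of the standard metric on $\pr^2$, and each assertion of Theorem \ref{main} follows by passing to the limit. Beyond the basic formalism of heights and adelic metrics, we quote one textbook fact: the points with nonsingular reduction form a subgroup of finite index.

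\begin{remark}\label{rate}
The proof gives a rate. If $E$ has equation $y^2=x^3+ax+b$ over $k$, there are an integer $N\geq1$ and a constant $C$ such that the morphisms $\varphi_n=(x(2^nNP)^6:a^3:b^2)\colon B\to\pr^2$ satisfy
$$\left|\hat h_{E_t}(P_t)-\frac{h(\varphi_n(t))}{12N^2\,4^n}\right|\leq \frac{C}{2^n}$$
for all $n\geq0$ and all $t$ with $E_t$ smooth. The case $n=0$ is Tate's theorem for $P$. In Section \ref{sec:local}, which is not needed for Theorem \ref{main}, we check that our metric is the one in \cite{DM} and recover Silverman's two statements.
\end{remark}

\medskip\noindent{\bf Comments and attributions.}
The telescoping series is Tate's, as is the passage to a multiple of $P$ with nonsingular reduction \cite{Tate}. Formula \eqref{double} is the classical duplication formula of 2-descent. Controlling an escape rate by the distance from the orbit to the indeterminacy set is a standard idea in complex dynamics; see for example \cite{BD}. The closest earlier argument is that of DeMarco, Wang, and Ye \cite[\S4]{DWY}. They proved uniform convergence for the Legendre family over $\pr^1$ by direct estimates near the three singular parameters, already exploiting quadratic rather than quartic growth at those parameters. Our contribution is the uniform inequality of Lemma \ref{key}, which removes the need for analytic estimates at individual fibers, and the use of Lemma \ref{orth} to compute the self-intersection directly.

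\section{Doubling as a map of the plane}\label{sec:plane}

\subsection{Preliminaries}
In this section, $F$ is a field of characteristic 0 with an absolute value $|\cdot|$, archimedean or not, and $\|\cdot\|$ is the maximum norm on $F^m$. We call the absolute value \emph{tame} if it is non-archimedean and $|6|=1$.

We write $X\ll Y$ if $X\leq CY$ for a constant $C$ that depends only on the restriction of $|\cdot|$ to $\bQ$, \emph{with $C=1$ in the tame case}. We write $X\asymp Y$ if $X\ll Y\ll X$. Every such estimate below comes from the triangle inequality, applied to an identity with coefficients in $\bZ[1/6]$.

For nonzero $u=(u_1,u_2,u_3)\in F^3$, set
$$\delta(u)=\frac{\max_{i\neq j}|u_iu_j|}{\|u\|^2}\in[0,1].$$
This is the ratio of the second largest of the $|u_i|$ to the largest. It measures the distance in $\pr^2$ from $u$ to the three coordinate points. Define
\begin{equation}\label{Phi}
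 \Phi(u)=(w_1^2,w_2^2,w_3^2),\qquad w_i=u_iu_j+u_iu_l-u_ju_l,
\end{equation}
where $\{i,j,l\}=\{1,2,3\}$.

\subsection{The duplication formula}
Consider an elliptic curve
$$y^2=x^3+ax+b=(x-e_1)(x-e_2)(x-e_3)$$
with $e=(e_1,e_2,e_3)\in F^3$. For a point $Q=(x,y)\neq O$ over $F$, put
$$u(Q)=(x-e_1,\ x-e_2,\ x-e_3).$$
The $e_i$ are distinct, so $\delta(u(Q))>0$.

\begin{lemma}\label{formulas}
We have
\begin{equation}\label{compare}
 \|u(Q)\|^6\asymp\|(x^6,a^3,b^2)\|,
\end{equation}
and, if $2Q\neq O$,
\begin{equation}\label{double}
 \Phi(u(Q))=4y^2\,u(2Q).
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u(Q)$. Since $e_1+e_2+e_3=0$, we have $3x=u_1+u_2+u_3$, and so $\|u\|\asymp\max\{|x|,\|e\|\}$. Also $|a|\ll\|e\|^2$, $|b|\ll\|e\|^3$ and $e_i^3=-ae_i-b$, so $\|e\|^6\asymp\|(a^3,b^2)\|$. This proves \eqref{compare}.

Put $p=u_1(u_2+u_3)$ and $q=u_2u_3$, so that $pq=y^2(u_2+u_3)$. The tangent at $Q$ has slope $m=(p+q)/(2y)$, and
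$$x(2Q)-e_1=m^2-2x-e_1=m^2-(u_2+u_3).$$
Multiplying by $4y^2$ gives $(p+q)^2-4pq=(p-q)^2=w_1^2$. The other two coordinates of \eqref{double} follow by symmetry.
\end{proof}

\subsection{The escape rate}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $u\in F^3$ with $\delta(u)>0$,
$$\|\Phi(u)\|\asymp\delta(u)^2\,\|u\|^4\qquad\text{and}\qquad\delta(\Phi(u))\gg\delta(u)^2.$$
\end{lemma}

\begin{proof}
From \eqref{Phi} we have $w_i+w_j=2u_iu_j$ for $i\neq j$. So the $w_i$ and the products $u_iu_j$ are linear combinations of each other, and
$$\|w\|\asymp\delta(u)\,\|u\|^2.$$
Squaring gives the first claim. For the second, we may assume by symmetry that $|w_1|=\|w\|$. Both $(w_1+w_2)(w_1+w_3)$ and $2u_1^2(w_2+w_3)$ are equal to $4u_1^2u_2u_3$. Therefore
$$w_1^2=(2u_1^2-w_1)(w_2+w_3)-w_2w_3.$$
As $\|w\|\ll\|u\|^2$, this identity yields
$$\|w\|^2\ll\|u\|^2\max\{|w_2|,|w_3|\}=\|u\|^2\,\delta(w)\,\|w\|.$$
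Hence $\delta(w)\gg\|w\|/\|u\|^2\gg\delta(u)$. Finally, $\delta(\Phi(u))=\delta(w)^2$.
\end{proof}

\begin{proposition}\label{escape}
If $\delta(u)>0$, the limit $G(u)=\lim_{n}4^{-n}\log\|\Phi^n(u)\|$ exists, and
$$\left|G(u)-\frac{\log\|\Phi^n(u)\|}{4^n}\right|\leq\frac{c-\log\delta(u)}{2^n}$$
for all $n\geq0$. The constant $c\geq0$ depends only on the restriction of $|\cdot|$ to $\bQ$, and $c=0$ in the tame case.
\end{proposition}

\begin{proof}
Let $\ell_n=-\log\delta(\Phi^n(u))\geq0$. By Lemma \ref{key}, there is such a constant $c$ with $\ell_{n+1}\leq2\ell_n+c$ and
$$\bigl|\log\|\Phi^{n+1}(u)\|-4\log\|\Phi^n(u)\|\bigr|\leq2(\ell_n+c).$$
The first inequality gives $\ell_n+c\leq2^n(\ell_0+c)$. By the second, the terms of index $n$ and $n+1$ in the sequence defining $G(u)$ then differ by at most $2^{-n-1}(\ell_0+c)$. Now sum the geometric series.
\end{proof}

\section{Avoiding the indeterminacy points}\label{sec:avoid}

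Let $E\to B$ and $P$ be as in Theorem \ref{main}; note that $P$ has infinite order. Fix an equation $y^2=x^3+ax+b$ for $E$ over $k$. Let $k'=k(e_1,e_2,e_3)$, and let $B'$ be the smooth projective curve over $K$ with function field $k'$. (It need not be geometrically connected. We use it only for estimates, and the metric will be built on $B$ itself.)

Each $\gamma\in B(\Kbar)$ gives an absolute value $|f|_\gamma=\exp(-\ord_\gamma f)$ on $k$. We call the extensions of these absolute values to $k'$ \emph{geometric}. They are tame, and they correspond to the closed points of $B'$.

We use the theorem of Kodaira and N\'eron in the following form \cite[Corollary VII.6.2]{AEC}: \emph{for a minimal Weierstrass equation over a complete discretely valued field $F$ of residue characteristic $0$, the points with nonsingular reduction form a subgroup $E_0(F)$ of finite index in $E(F)$.}

\begin{lemma}\label{geometric}
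There is an integer $N\geq1$ such that $\delta(u(NP))=1$ for every geometric absolute value on $k'$.
\end{lemma}

\begin{proof}
Fix a geometric absolute value, and number the roots so that $|e_2-e_1|$ is the largest of the $|e_i-e_j|$. Let $F$ be the completion of $k'$ with $s=\sqrt{e_2-e_1}$ adjoined. The substitution $x=e_1+s^2X$, $y=s^3Y$ gives
$$Y^2=X(X-1)(X-\lambda),\qquad u=s^2\,(X,\ X-1,\ X-\lambda),$$
with $|\lambda|\leq1$. This equation is minimal, because its reduction is smooth or nodal.

Suppose that $\delta(u(Q))<1$. Then $|X|\leq1$, since otherwise $X$, $X-1$ and $X-\lambda$ would have equal absolute values. Hence two of the three have absolute value less than 1, and $Q$ reduces to the node. So $\delta(u(Q))=1$ for all $Q\neq O$ in $E_0(F)$.

The index of $E_0(F)$ is finite. It is 1 when $|e_i-e_j|=1$ for all $i\neq j$, which holds for all but finitely many geometric absolute values. Take $N$ to be the product of the indices.
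\end{proof}

From now on we fix this $N$, and we set $\bfu=(u_1,u_2,u_3)=u(NP)\in(k')^3$.

\begin{lemma}\label{arithmetic}
For each place $v$ of $K$ there is a constant $\kappa_v\geq1$, with $\kappa_v=1$ for all but finitely many $v$, such that $\delta(\bfu)\geq1/\kappa_v$ for every absolute value on $k'$ extending $|\cdot|_v$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometric}, the morphism $(u_1:u_2:u_3)\colon B'\to\pr^2_K$ misses the point $(1:0:0)$. Its image is closed, so some form over $K$, of degree $d\geq1$ say, vanishes on the image but not at this point. That is,
$$u_1^d=u_2\,A_2(\bfu)+u_3\,A_3(\bfu)$$
for forms $A_2,A_3$ over $K$ of degree $d-1$. If an absolute value extends $|\cdot|_v$ and has $|u_1|=\|\bfu\|$, it follows that $\|\bfu\|^d\leq\kappa_v\,\delta(\bfu)\,\|\bfu\|^d$. Here $\kappa_v$ depends only on $v$ and the two forms, and we can take $\kappa_v=1$ when $v$ is finite and their coefficients are $v$-integral. Argue likewise at the other two coordinate points, and take the largest of the three constants.
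\end{proof}

\section{The adelic metric}\label{sec:metric}

We now prove Theorem \ref{main} and Corollary \ref{equi}. We first construct the metric as a uniform limit. We then compute its degree, its height function, and its self-intersection from those of the approximations.

\subsection{Metrized divisors}\label{formalism}
We recall the formalism of \cite[\S1]{Zhang}; see also \cite{CL} and \cite[\S2]{DM:R}. Each $|\cdot|_v$ extends a standard absolute value of $\bQ$ and has weight $r_v=[K_v:\bQ_v]/[K:\bQ]$. We write $\bC_v$ for the completion of $\overline{K_v}$, and $B_v^{an}$ for the analytification of $B$ over $\bC_v$. A metrized $\bQ$-line bundle with a nonzero rational section $\sigma$ is recorded as a pair $\Dbar=(D,\{g_v\})$, where $D=\operatorname{div}\sigma$ and $g_v=-\log\|\sigma\|_v$.

A nonzero vector $\bff\in k^{m+1}$ defines a morphism $\varphi\colon B\to\pr^m$ and a pair
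$$\Dbar(\bff)=\Bigl(\ \sum_{\gamma\in B(\Kbar)}\log\|\bff\|_\gamma\cdot(\gamma),\ \ \bigl\{\,t\mapsto\log\|\bff(t)\|_v\bigr\}\Bigr).$$
This is the pullback by $\varphi$ of $\mathcal O(1)$ with its standard metric, so it is continuous, semipositive, and adelic. Its height function is $h\circ\varphi$ on all of $B(\Kbar)$, and its degree is the Weil height of $\bff$ over $k$. Multiplying $\bff$ by an element of $k^*$ changes only the section $\sigma$.

We need two basic properties of semipositive adelic metrics.
\begin{enumerate}
\item Suppose that $\Dbar_n=(D,\{g_{n,v}\})$ are continuous, semipositive, and adelic, with a common divisor $D$. Suppose that $g_{n,v}$ is independent of $n$ for $v$ outside a finite set, and converges uniformly for the other $v$. Then the limit is continuous, semipositive, and adelic, and heights and intersection numbers pass to the limit. Indeed, semipositive metrics and their intersection numbers are defined by such limits \cite[\S1]{Zhang}.
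\item The intersection pairing is bilinear. If $\Mbar$ is semipositive and $\Zbar=(Z,\{g_v\})$ is a difference of semipositive pairs, then
\begin{equation}\label{pairing}
 \Mbar\cdot\Zbar=h_{\Mbar}(Z)+\sum_v r_v\int_{B_v^{an}}g_v\;c_1(\Mbar)_v,
\end{equation}
where $h_{\Mbar}$ is extended linearly to divisors and $c_1(\Mbar)_v$ is the curvature measure; see \cite{CL} or \cite[\S2.3]{DM:R}.
\end{enumerate}

\subsection{Construction of the metric}
Write $2^nNP=(x_n,y_n)$. By \eqref{double} and the homogeneity of $\Phi$,
$$\Phi^n(\bfu)=z_n\,u(2^nNP),\qquad\text{where } z_0=1 \text{ and } z_{n+1}=4y_n^2z_n^4\in k^*.$$
We define
$$\bff_n=z_n^6\,(x_n^6,a^3,b^2)\in k^3,\qquad d_n=12N^2\,4^n,\qquad\Dbar_n=\frac1{d_n}\Dbar(\bff_n),$$
and we write $\Dbar_n=(D_n,\{g_{n,v}\})$. The morphism defined by $\bff_n$ is the map $\varphi_n$ of Remark \ref{rate}.

\begin{proposition}\label{uniform}
The divisor $D_n$ is independent of $n$. There are constants $C_v\geq0$, equal to $0$ for all but finitely many $v$, such that
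$$|g_{m,v}-g_{n,v}|\leq2^{-n}C_v\quad\text{on } B_v^{an},\quad\text{for all } m\geq n.$$
\end{proposition}

\begin{proof}
For any absolute value on $k'$, \eqref{compare} gives $\|\bff_n\|\asymp\|\Phi^n(\bfu)\|^6$. So Proposition \ref{escape} implies that
\begin{equation}\label{master}
 \left|G(\bfu)-\frac{\log\|\bff_n\|}{6\cdot4^n}\right|\leq\frac{c'-\log\delta(\bfu)}{2^n},
\end{equation}
where again $c'$ depends only on the restriction to $\bQ$ and is 0 in the tame case.

For a geometric absolute value, the right side of \eqref{master} is 0 by Lemma \ref{geometric}. Thus $4^{-n}\log\|\bff_n\|_\gamma$ is independent of $n$ for each $\gamma$, which is the first claim. In particular, $g_{m,v}-g_{n,v}$ extends to a continuous function on all of $B_v^{an}$.

Now take $t\in B(\bC_v)\setminus B(\Kbar)$. Evaluation at $t$ embeds $k$ in $\bC_v$. Extending the embedding to $k'$, we get an absolute value on $k'$ that extends $|\cdot|_v$ and has $\|\bff_n\|=\|\bff_n(t)\|_v$. By Lemma \ref{arithmetic}, the right side of \eqref{master} is at most $2^{-n}C_v$, where $C_v=c'+\log\kappa_v$. This constant is independent of $t$ and vanishes for almost all $v$. Hence
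$$|g_{m,v}(t)-g_{n,v}(t)|\leq\frac{2^{-m}+2^{-n}}{2N^2}\,C_v\leq2^{-n}C_v.$$
Such points $t$ are dense in $B_v^{an}$, because $B(\bC_v)$ is dense and its nonempty open subsets are uncountable. By continuity, the bound holds everywhere.
\end{proof}

By property (1) of \S\ref{formalism}, the $\Dbar_n$ converge to a continuous, semipositive, adelic $\Dbar=(D,\{g_v\})$, defined over $K$.

\subsection{The height function}

\begin{proposition}\label{height}
We have $\deg D=\hat h_E(P)$, and $h_{\Dbar}(t)=\hat h_{E_t}(P_t)$ for every $t\in B(\Kbar)$ with $E_t$ smooth.
\end{proposition}

\begin{proof}
Over either $k$ or $\Kbar$, for a fixed pair $(\alpha,\beta)\neq(0,0)$, we have
\begin{equation}\label{six}
 h(x^6:\alpha^3:\beta^2)=6\,h(x)+O(1)
\end{equation}
uniformly in $x\in\pr^1$, where $x=\infty$ corresponds to $(1:0:0)$. Indeed, at each place the local terms of the two heights differ by at most $\bigl|\log\|(\alpha^3,\beta^2)\|\bigr|$. Applying \eqref{six} over $k$ and using \eqref{NT}, we find
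$$\deg D=\lim_{n\to\infty}\frac{6\,h(x_n)}{d_n}=\frac{\hat h_E(NP)}{N^2}=\hat h_E(P).$$

Now suppose that $E_t$ is smooth. For a suitable $s\in k^*$, replacing $(x,y,a,b)$ by $(s^2x,s^3y,s^4a,s^6b)$ gives an equation that specializes at $t$ to an equation for $E_t$. This replacement does not change $\varphi_n$. In the new coordinates,
$$\varphi_n(t)=\bigl(x(2^nNP_t)^6:a(t)^3:b(t)^2\bigr),$$
including when $2^nNP_t=O$. So \eqref{six} over $\Kbar$, with $t$ fixed, gives
\[
h_{\Dbar}(t)=\lim_{n\to\infty}\frac{h(\varphi_n(t))}{d_n}=\frac{\hat h_{E_t}(NP_t)}{N^2}=\hat h_{E_t}(P_t).\qedhere
\]
\end{proof}

\subsection{The self-intersection}
Only the first coordinate of $(x_n^6,a^3,b^2)$ depends on $n$. The following lemma shows that, for this reason, the self-intersection of $\Dbar(\bff_n)$ is $O(d_n)$ and not of order $d_n^2$.

\begin{lemma}\label{orth}
Let $f_0,f_1,f_2\in k$ with $(f_1,f_2)\neq(0,0)$. Then $\Mbar=\Dbar(f_0,f_1,f_2)$ and $\Hbar=\Dbar(f_1,f_2)$ satisfy $\Mbar\cdot\Mbar=\Mbar\cdot\Hbar$.
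\end{lemma}

\begin{proof}
We show that every term of \eqref{pairing} vanishes for $\Zbar=\Mbar-\Hbar$. Let $\varphi=(f_0:f_1:f_2)$, and let $T_0,T_1,T_2$ be the coordinates on $\pr^2$. The divisor $Z$ is supported on $\varphi^{-1}(1:0:0)$. As $h(1:0:0)=0$, we get $h_{\Mbar}(Z)=0$.

At a place $v$, the function $\log\|(f_0,f_1,f_2)\|_v-\log\|(f_1,f_2)\|_v$ vanishes outside the open set
$$U_v=\varphi^{-1}\bigl\{|T_0|_v>\max\{|T_1|_v,|T_2|_v\}\bigr\}\subset B_v^{an}.$$
On $U_v$ the section $\varphi^*T_0$ of $\varphi^*\mathcal O(1)$ has constant norm 1, so the curvature $c_1(\Mbar)_v$ gives no mass to $U_v$. (In terms of models at a finite place: a component of the special fiber whose associated point lies in $U_v$ is contracted by $\varphi$ to $(1:0:0)$, so it has weight 0.) Hence each integral in \eqref{pairing} is 0.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{equi}}

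\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline\cL$ be the metrized $\bQ$-line bundle of $\Dbar$. Its metric is continuous, semipositive, and adelic by Proposition \ref{uniform}. By Proposition \ref{height}, it has the required height function, and it is ample because its degree $\hat h_E(P)$ is positive.

Let $\Hbar=\Dbar(a^3,b^2)$. The pairs $d_n\Dbar_n$ and $\Dbar(x_n^6,a^3,b^2)$ define the same metrized line bundle, so Lemma \ref{orth} gives
$$\Dbar_n\cdot\Dbar_n=\frac1{d_n}\,\Dbar_n\cdot\Hbar.$$
As $n\to\infty$, the left side tends to $\Dbar\cdot\Dbar$. On the right, $\Dbar_n\cdot\Hbar$ tends to the real number $\Dbar\cdot\Hbar$, while $d_n\to\infty$. Therefore $c_1(\overline\cL)^2=\Dbar\cdot\Dbar=0$.
\end{proof}

Propositions \ref{uniform} and \ref{height} also give Remark \ref{rate}, with $C=\sum_v r_vC_v$.

\begin{proof}[Proof of Corollary \ref{equi}]
The equidistribution theorem \cite{Thuillier,Yuan} applies to an ample line bundle on $B$ with a continuous, semipositive adelic metric. It states that if the heights of distinct points $t_n$ tend to the height of $B$, then their Galois orbits are equidistributed for the normalized curvature measure at each place. By Theorem \ref{main}, these hypotheses hold for a positive multiple of $\overline\cL$.
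\end{proof}

\section{The local heights}\label{sec:local}

In this last section, we identify $\overline\cL$ with the metrized bundle of \cite{DM}. Let $\hat\lambda$ be the N\'eron local height of an elliptic curve $y^2=x^3+ax+b$, of discriminant $\Delta$, over a complete, algebraically closed, nontrivially valued field of characteristic 0. It is independent of the equation, it is continuous away from $O$, and it differs from $\frac12\log^+|x|$ by a bounded function. Whenever $mQ\neq O$, it satisfies
\begin{equation}\label{division}
 \hat\lambda(mQ)=m^2\hat\lambda(Q)-\log|\psi_m(Q)|+\frac{m^2-1}{12}\log|\Delta|,
\end{equation}
where $\psi_m$ is the $m$-th division polynomial and $\psi_2=2y$ \cite[Theorem VI.1.1 and Exercise 6.4]{ATAEC}.

\begin{proposition}\label{local}
For a suitable rational section, the divisor of $\overline\cL$ is
$$D_E(P)=\sum_{\gamma\in B(\Kbar)}\hat\lambda_{E,\gamma}(P)\cdot(\gamma),$$
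and its function at each place $v$ equals $\hat\lambda_{E_t,v}(P_t)$ at all $t\in B(\bC_v)$ with $E_t$ smooth and $P_t\neq O$.
\end{proposition}

\begin{proof}
We first claim that, on any one curve and for all $Q\neq O$,
\begin{equation}\label{Neron}
 \hat\lambda(Q)=\tfrac12\,G(u(Q))-\tfrac1{12}\log|\Delta|.
\end{equation}
The differences of the coordinates of $u(Q)$ are nonzero constants, so $\delta(u(Q))$ is bounded away from 0. By Proposition \ref{escape}, the difference $\eta(Q)$ of the two sides of \eqref{Neron} is then bounded and continuous. By \eqref{double}, we have $G(u(2Q))=4G(u(Q))-2\log|2y|$ when $2Q\neq O$. Together with \eqref{division}, this gives $\eta(2Q)=4\eta(Q)$. So $\eta$ vanishes at the points of infinite order. These are dense, and the claim follows.

Now set $\xi=\Delta^{N^2}/\psi_N(P)^{12}\in k^*$. For each absolute value on $k'$ used in the proof of Proposition \ref{uniform}, formulas \eqref{master}, \eqref{Neron} and \eqref{division} give
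$$\lim_{n\to\infty}\frac{\log\|\bff_n\|}{d_n}=\frac{G(\bfu)}{2N^2}=\hat\lambda(P)+\frac{\log|\xi|}{12N^2}.$$
The pair $\Dbar-\frac1{12N^2}\Dbar(\xi)$ also represents $\overline\cL$. By the last display, its divisor is $D_E(P)$, and its function at $v$ equals $\hat\lambda_{E_t,v}(P_t)$ on the dense set $B(\bC_v)\setminus B(\Kbar)$. Proposition \ref{escape} shows that $G$ is continuous on $\{\delta>0\}$. So by \eqref{Neron}, $\hat\lambda_{E_t,v}(P_t)$ is continuous in $t$ wherever $E_t$ is smooth and $P_t\neq O$, and the equality extends to all such $t$.
\end{proof}

Since the metric of $\overline\cL$ is continuous and adelic, $\hat\lambda_{E_t,v}(P_t)$ differs from the local function of any other continuous adelic metric on $D_E(P)$ by a function that extends continuously to $B_v^{an}$ and is zero for almost all $v$. These are the two results of Silverman from which \cite{DM} begins.

\end{document}
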